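\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Aff{{\mathbb A}}
\def\Qbar{\overline{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cK{{\mathcal K}}
\def\eps{\varepsilon}
\def\dd{{\mathrm d}}
\def\hess{\operatorname{hess}}
\def\GN{\operatorname{GN}}
\def\Sym{\operatorname{Sym}}
\def\Hilb{\operatorname{Hilb}}
\def\GL{\operatorname{GL}}

\begin{document}

\title{The Gordan--Noether locus is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the base scheme $\GN_{d,r}$ of the Hessian map, whose points are the hypersurfaces of degree $d$ in $\PP^r$ with vanishing Hessian. We prove that every scheme of finite type over $\Qbar$ is, Zariski locally and up to a product with an affine space, an open subscheme of some $\GN_{d,r}$. One may prescribe the degree to be any $d\geq 3$, or else the ambient space to be $\PP^{32}$. Thus these schemes satisfy Murphy's law, and their irreducible components have all stable birational types over $\Qbar$. In particular hypersurfaces with vanishing Hessian, and even the cubic ones, cannot be classified by normal forms with free parameters.
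\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Denote by $\Sigma(d,r)$ the projective space of complex forms of degree $d\geq 3$ in $r+1$ variables, and by $\hess(f)$ the determinant of the matrix of second derivatives of a form $f$. The coefficients of $\hess(f)$ define the \emph{Hessian map}
\[
h_{d,r}:\Sigma(d,r)\dashrightarrow \Sigma((r+1)(d-2),r).
\]
Following Ciliberto and Ottaviani \cite{CO}, we call its base scheme the \emph{Gordan--Noether locus} $\GN_{d,r}$. Hesse claimed that its points are exactly the cones. The correct statement in low dimension is the following.

\begin{thm}[Gordan--Noether \cite{GN}, see also \cite{Fr,WB}]\label{thm:GN}
Let $\hess(f)=0$ and suppose that $f$ does not define a cone. Then $r\geq 4$. If $r=4$, then in suitable coordinates $f$ is a polynomial in $x_3$, $x_4$ and one form $\sum_{i=0}^2x_ig_i(x_3,x_4)$.
\end{thm}

How this continues in higher dimension has been asked since 1876. Cubics are classified for $r\leq 6$, by Perazzo and Gondim--Russo \cite{Pe,GR}, and their parameter spaces are studied in \cite{BFG}. Several series of examples are described in \cite{CRS}. Gondim, Russo and Staglian\`o \cite{GRS} attach a hypersurface with vanishing Hessian to any nondegenerate variety whose dual is a hypersurface, and infer that a classification could be very intricate. Their examples lie in unirational families, so they do not limit what the components of $\GN_{d,r}$ may be.

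The first of the three problems proposed in \cite{CO} is to determine the scheme structure of $\GN_{d,r}$. (For progress on the second one, about generic injectivity of $h_{d,r}$, see \cite{Be,CO2}.) We show that this structure is arbitrary.

Let $X$ be a scheme and $p$ a closed point. We say that $(X,p)$ \emph{occurs} in a scheme $M$ at a point $o$ if a Zariski open neighbourhood of $o$ is isomorphic to an open subscheme of $X\times\Aff^n$, for some $n$, with $o$ going to a point over $p$. This relation is transitive.

\begin{thm}\label{thm:main}
Let $X$ be a complex scheme of finite type which can be defined over $\Qbar$, and let $p\in X$ be a closed point.
\begin{enumerate}
\item[(i)] For every $d\geq 3$ there is an $r$ such that $(X,p)$ occurs in $\GN_{d,r}$.
\item[(ii)] Let $r\geq 32$ be a multiple of $4$. Then $(X,p)$ occurs in $\GN_{d,r}$ for all sufficiently large $d$.
\end{enumerate}
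In both cases it occurs at a normal hypersurface which is not a cone.
\end{thm}

\begin{corollary}\label{cor:main}
Each of the two sequences of schemes $(\GN_{3,r})_r$ and $(\GN_{d,32})_d$ has these properties:
\begin{enumerate}
\item[(a)] every singularity type over $\Qbar$ appears, that is, Murphy's law in the sense of \cite{Va} holds in characteristic zero;
\item[(b)] there are irreducible components of every multiplicity, and there are embedded components;
\item[(c)] every irreducible variety over $\Qbar$ is stably birational to a generically reduced irreducible component.
\end{enumerate}
\end{corollary}

Parts (a) and (b) are special cases of the theorem, and (c) is the case of a smooth point. By (c) there are components which are not unirational. Such a component is not covered by countably many unirational subvarieties of $\GN_{d,r}$. So no list of normal forms depending rationally on free coefficients, like the one in Theorem \ref{thm:GN}, can contain all cubics with vanishing Hessian, or all hypersurfaces with vanishing Hessian in $\PP^{32}$.

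The paper is organized as follows. In \S\ref{sec:forms} we attach forms with vanishing Hessian to a system of equations of a smooth threefold $Y$. The main task is to prove that all their deformations in $\GN_{d,r}$ arise in the same way. In \S\ref{sec:def} we reconstruct a deformation of $Y$ from a deformation of the form, and we give two conditions under which the Hilbert scheme of $Y$ occurs in $\GN_{d,r}$ (Theorem \ref{thm:crit}). In \S\ref{sec:three} we produce threefolds with prescribed Hilbert scheme. The two conditions are verified in \S\ref{sec:deg} for fixed $d$ and in \S\ref{sec:dim} for fixed $r$.

Some ideas are borrowed. Vector fields whose orbits are lines go back to \cite{GN}, and forms which are linear in many variables to \cite{GN,Pe}. The passage from Mn\"ev's theorem to Hilbert schemes by blowing up follows Vakil \cite{Va}. The first step of Proposition \ref{prop:def} is in the spirit of Jelisiejew's trivial negative tangents \cite{Je}. The use of Serre vanishing on products in \S\ref{sec:deg} is modelled on \cite{Gr}, and the use of Koszul cycles in \S\ref{sec:dim} on the theory of residual intersections, see \cite{BH}.

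The ground field is $\CC$ throughout.

\section{Some general remarks on forms attached to a vector field}\label{sec:forms}

Let $S=\CC[y_1,\ldots,y_m]$ and let $v=(v_1,\ldots,v_a)$ be linearly independent forms of degree $\delta\geq 2$ in $S$. A \emph{syzygy of degree $i$} is a vector $s\in S_i^a$ with $s\cdot v=0$. Fix $d\geq 3$ and set $e=d-2$. We say that $v$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] its zero scheme in $\PP^{m-1}$ is the disjoint union of a smooth irreducible threefold $Y$, of codimension $\gamma=m-4\geq 5$, and a reduced finite set $\Gamma$, possibly empty;
\item[(A2)] the syzygies of degree $e$ generate the sheaf of syzygies, and form a vector space of dimension greater than $a$;
\item[(A3)] $\delta\leq 2e$.
\end{enumerate}
We assume this in the present section and in the next one.

Set $N=m+a$ and $r=2N-2$. Let $E=\CC^N$ have coordinates $\xi=(y,z)$, where $z=(z_1,\ldots,z_a)$. We write $\partial_w$ for the derivative along a vector field $w$ on $E$, and $g''$ for the Hessian matrix of $g$, viewed as a bilinear form. We regard $v$ as the vector field $(0,v(y))$ and put
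\[
\partial=\partial_v=\sum_k v_k(y)\frac{\partial}{\partial z_k}.
\]
Since $\partial_vv=0$, one has $\partial^2g=g''(v,v)$.

Take further variables $x_1,\ldots,x_{N-1}$ and consider forms of degree $d$ on $\PP^r$ of the shape
\begin{equation}\label{eq:shape}
g=\sum_{i=1}^{N-1}x_iq_i(\xi)+c(\xi).
\end{equation}
Let $J$ be the $(N-1)\times N$ Jacobian matrix of the $q_i$, and $u$ the vector of its signed maximal minors. The formula for a bordered determinant gives
\begin{equation}\label{eq:hess}
\hess(g)=\det\begin{pmatrix}0&J\\ J^t&\sum x_iq_i''+c''\end{pmatrix}
=\pm\Big(\sum_i x_iq_i''(u,u)+c''(u,u)\Big).
\end{equation}
We say that $g$ is \emph{of type $v$} if $\partial q_i=0$ for all $i$ and $\partial^2c=0$. In that case $Jv=0$, so $u\wedge v=0$ by Cramer's rule. Since $q_i''(v,v)=c''(v,v)=0$, we get $v_1^2\hess(g)=0$. Hence \emph{forms of type $v$ have vanishing Hessian}. This remains true in families over any base, as long as $v_1$ is nonzero on each fibre.

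Let $\mathcal R$ be the space of forms $s(y)\cdot z+\phi(y)$, where $s$ is a syzygy of degree $e$ and $\phi\in S_{e+1}$. They are all killed by $\partial$. From now on we fix \emph{general} elements $q_i=s_i\cdot z+\phi_i$ of $\mathcal R$, and we set
\[
f=\sum_{i=1}^{N-1}x_iq_i.
\]
Let $C\subset\PP^{N-1}=\PP(E)$ be the zero scheme of $v$. It is the cone over $Y\cup\Gamma$ with vertex $\{y=0\}$, and has codimension $\gamma$. We identify $\PP^{m-1}$ with $\{z=0\}$. On $U=\PP^{N-1}\setminus C$ we have the vector bundle $\cF=\cO^N/v\,\cO(-\delta)$ of rank $N-1$, and $J$ induces a map
\[
\bar J:\cF(-e)\to\cO_U^{N-1}.
\]
Its determinant is a form $\alpha$ of degree $(N-1)e-\delta>0$. Put $Z=\{\alpha=0\}\cap U$.

\begin{lemma}\label{lem:gen}
One has:
\begin{enumerate}
\item[(a)] $\alpha$ is nonzero and irreducible, and $\bar J$ has corank at most one outside codimension $4$;
\item[(b)] there is an open set $U'\subset U$, with complement of codimension at least $3$, such that at each point of $Z\cap U'$ we have $\ker J=\langle v,w\rangle$ with $q_i''(v,w)\neq 0$ for some $i$;
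\item[(c)] $J$ has rank $N-\gamma$ on an open subset $C^0$ of the cone over $Y$ which contains $Y$, misses the vertex, and has complement of codimension at least $2$ in that cone;
\item[(d)] the $q_i$ have finitely many common zeros in $\PP^{N-1}\setminus\{y=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A2) the differentials of the elements of $\mathcal R$ generate $\cF^\vee(e)$. By Kleiman's transversality theorem \cite{Kl}, the degeneracy loci of $\bar J$ have the expected codimension, and $Z$ is smooth where the corank is one. So the hypersurface $\alpha=0$ is singular only in codimension at least $4$ in $\PP^{N-1}$. This gives (a).

Differentiating $Jv=0$ we find $q_i''(v,w)=-\dd q_i(\partial_wv)$. If $\ker J=\langle v,w\rangle$ and all these numbers vanish, then $\partial_wv\in\langle v,w\rangle$. The endomorphism $w\mapsto\partial_wv$ has square zero and kills $v$, so $\partial_wv\in\langle v\rangle$. Let $\Xi$ be the locus defined by this last condition in the bundle of lines in $\cF$, which has dimension $2N-3$. The codimension of $\Xi$ in a fibre is the rank of the differential of $[v]:U\to\PP^{a-1}$.

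Suppose that this rank is at most $j$ on a subvariety $D$ of codimension $k$. Then $\dim [v](D)\leq j$, so some $j+1$ linear combinations of the $v_i$ have no common zero on $D$. Their common zeros on $\overline D$ lie in $C$, whence $k+j+1\geq\gamma$. In particular $\Xi$ has codimension at least $2$. The $N-1$ general conditions $\dd q_i(w)=0$ cut it in dimension at most $N-4$. This gives (b).

On the cone over $Y$ minus its vertex, the differentials of the elements of $\mathcal R$ span a vector bundle of rank $m+(a-\gamma)=N-\gamma$, by (A1) and (A2). Now $N-1$ general sections fail to span it only in codimension $\gamma>\dim Y$, both on the cone and on $Y$. This gives (c). Finally (d) holds because $\mathcal R$ has no base points with $y\neq 0$.
\end{proof}

At a general point $\xi\in Z$, let $\mathbf k=\mathbf k(\xi)\in\CC^{N-1}$ span the kernel of $J^t$. For general $x$ the form $\sum x_iq_i''$ is nondegenerate on $\ker J$, by (b). From the matrix in \eqref{eq:hess} we conclude that
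\begin{equation}\label{eq:ker}
\ker f''(x,\xi)=\langle(\mathbf k,0)\rangle\qquad\text{for general $x$ and general $\xi\in Z$.}
\end{equation}

\begin{lemma}\label{lem:quad}
Let $T(x,\xi)$ have degree $2$ in $x$ and degree $i\leq e$ in $\xi$. Suppose that $T(\mathbf k(\xi),\xi)=0$ for general $\xi\in Z$. If $i<e$, then $T=0$. If $i=e$, then $T=\sum_j\ell_j(x)\,\partial f/\partial\xi_j$ for unique linear forms $\ell_j$.
\end{lemma}

\begin{proof}
On $U'$ the map $\bar J$ is locally equivalent to $\operatorname{diag}(\alpha,1,\ldots,1)$. So its cokernel $\mathcal L$ is a line bundle on the reduced divisor $Z\cap U'$, and the sequence
\[
0\to(\Lambda^2\cF)(-2e)\to\cF(-e)\otimes\cO^{N-1}\to\Sym^2\cO^{N-1}\to\mathcal L^{\otimes2}\to0
\]
is exact on $U'$. The hypothesis says that $T$ maps to zero in $\mathcal L^{\otimes 2}(i)$.

As $\gamma\geq5$, we have $H^j(U,\cO(n))=0$ for $1\leq j\leq3$ and all $n$. Hence $\cF(n)$ has no $H^1$ or $H^2$ on $U$, it has no sections for $n<0$, and $H^0(U,\cF)=\CC^N$. From
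\[
0\to\cF(-\delta)\to\Lambda^2\cO^N\to\Lambda^2\cF\to0
\]
we get $H^1(U,(\Lambda^2\cF)(n))=0$ for all $n$, and $H^0(U,(\Lambda^2\cF)(n))=0$ for $n<0$. The groups $H^0$ and $H^1$ of a vector bundle are the same on $U$ and on $U'$. So $T$ comes from a unique section of $\cF(i-e)\otimes\cO^{N-1}$, which is the assertion.
\end{proof}

We say that a form is \emph{linear along} a vector subspace if all its second derivatives in directions of that subspace vanish identically. Let $\Lambda=\{\xi=0\}\subset\CC^{r+1}$.

\begin{lemma}\label{lem:unique}
The hypersurface $f=0$ is normal and is not a cone. The scheme of $(N-1)$-dimensional subspaces along which $f$ is linear is the reduced point $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gen}(d) the singular locus has codimension at least $m$ in $\PP^r$, which gives normality. By Lemma \ref{lem:quad}, the vectors $\mathbf k(\xi)$ lie in no hyperplane. So \eqref{eq:ker} shows that there is no vertex. A tangent vector at $\Lambda$ to the scheme in the statement is a relation $\sum\ell_j(x)\,\partial f/\partial\xi_j=0$, and this is trivial by Lemma \ref{lem:quad}.

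The group $\CC^*$ acts on our projective scheme by scaling $x$. If there is a point other than the isolated point $\Lambda$, then there is another fixed point. It has the form $\Lambda_1\oplus\Lambda_2$, with $\Lambda_1\subset\Lambda$ of codimension $\sigma\geq1$ and $\Lambda_2\subset E$ of dimension $\sigma$. The $q_i$ are linear along $\Lambda_2$, so they vanish on it. By Lemma \ref{lem:gen}(d), either $\sigma=1$ or $\Lambda_2\subset\{y=0\}$. In particular $\sigma\leq a$.

Moreover $J$ maps $\Lambda_2$ to $\Lambda_1^\perp$, by a $\sigma\times\sigma$ matrix $A$ of forms of degree $e$. Since $\mathbf k\notin\Lambda_1$ at a general point of $Z$, the form $\alpha$ divides $\det A$. But $\deg\alpha\geq(N-3)e>\sigma e$ by (A3). Thus $\det A=0$, which means that $v(\xi)\in\Lambda_2$ for general $\xi$. Then $\Lambda_2=\{y=0\}$ and $\sigma=a$, and the syzygies $s_i$ span a space of dimension at most $a$. This contradicts (A2), because they are general and $N-1>a$.
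\end{proof}

\section{Deformations with vanishing Hessian}\label{sec:def}

Let $B$ be a local Artinian $\CC$-algebra with maximal ideal $\mathfrak m$. A \emph{deformation of $(Y,v)$} over $B$ is a flat deformation $\tilde Y\subset\PP^{m-1}_B$ of $Y$, together with liftings $\tilde v_k\in H^0(\cI_{\tilde Y}(\delta))$ of the $v_k$. By Nakayama's lemma they generate $\cI_{\tilde Y}$ near $Y$. We fix $\eps\in\mathfrak m$ with $\eps\neq0$ and $\eps\mathfrak m=0$, and we put $B'=B/(\eps)$.

\begin{proposition}\label{prop:def}
Let $\tilde f$ be a deformation of $f$ over $B$ with $\hess(\tilde f)=0$. Suppose that over $B'$ it is of type $v'$, where $(Y',v')$ is a deformation of $(Y,v)$. After a linear change of coordinates which is the identity modulo $\eps$, the following holds.
\begin{enumerate}
\item[(a)] $\tilde f=\sum x_i\tilde q_i+\tilde c$ has the shape \eqref{eq:shape}.
\item[(b)] There is a vector field $\tilde v$ on $E$, homogeneous of degree $\delta$ and with coefficients in $B$, which reduces to $v'$ and satisfies
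\[
\partial_{\tilde v}\tilde q_i=0,\qquad \tilde c''(\tilde v,\tilde v)=0,\qquad \partial_{\tilde v}\tilde v\wedge\tilde v=0.
\]
\item[(c)] The zero scheme of $\tilde v$ is smooth over $B$ along $C^0$. Its section by $z=0$ is, along $Y$, a flat deformation $\tilde Y$ of $Y$ which lifts $Y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $\tilde f=f_1+\eps\sum_{j\geq2}g_j$, where $f_1$ has the shape \eqref{eq:shape} and $g_j$ is a complex form of degree $j$ in $x$. Then
\[
0=\hess(f_1)+\eps\sum_{j\geq2}\operatorname{tr}\big(\operatorname{adj}(f'')\,g_j''\big).
\]
The first term has degree at most one in $x$, by \eqref{eq:hess}. Scaling $x$ shows that the $j$-th trace is homogeneous of degree $j$ in $x$. So each trace vanishes. By \eqref{eq:ker}, for general $x$ the second derivative of $g_j$ in the direction $(\mathbf k,0)$ vanishes on $Z$. Lemma \ref{lem:quad} gives $g_j=0$ for $j\geq3$, and $g_2=\sum\ell_j(x)\,\partial f/\partial\xi_j$. The substitution $\xi\mapsto\xi-\eps\ell(x)$ removes $g_2$.

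(b) Let $\tilde J$ be the Jacobian matrix of the $\tilde q_i$ and $\tilde u$ its vector of minors. By \eqref{eq:hess},
\begin{equation}\label{eq:iso}
\tilde q_i''(\tilde u,\tilde u)=\tilde c''(\tilde u,\tilde u)=0.
\end{equation}
We claim that on $U'$ the kernel of $\tilde J$ is a line subbundle, and that locally $\tilde u$ is a generator multiplied by a nonzerodivisor. This is clear off $Z$.

Near a point of $Z\cap U'$ choose $N-2$ independent rows of $\tilde J$. Their kernel has a frame $\mathbf e_1,\mathbf e_2$ with $\mathbf e_1\equiv v$ modulo $\mathfrak m$. By Lemma \ref{lem:gen}(b) there is a form $Q=\tilde q_i''$ such that $Q(\mathbf e_1,\mathbf e_2)$ is a unit. Also $Q(\mathbf e_1,\mathbf e_1)\equiv0$ modulo $\mathfrak m$. By Hensel's lemma, after adding a nilpotent multiple of $\mathbf e_2$ to $\mathbf e_1$ we have $Q(\mathbf e_1,\mathbf e_1)=0$. In this frame the remaining row of $\tilde J$ is $(-\beta_2,\beta_1)$, with $\beta_2\equiv0$ and $\beta_1\not\equiv0$ modulo $\mathfrak m$. Up to a unit, $\tilde u=\beta_1\mathbf e_1+\beta_2\mathbf e_2$. So \eqref{eq:iso} gives
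\[
\beta_2\big(2\beta_1Q(\mathbf e_1,\mathbf e_2)+\beta_2Q(\mathbf e_2,\mathbf e_2)\big)=0.
\]
The second factor is nonzero modulo $\mathfrak m$, hence is a nonzerodivisor. Therefore $\beta_2=0$, and the claim follows.

The line bundle $\ker\tilde J$ deforms $\cO(-\delta)$, and $H^1(U',\cO)=0$. So it is generated by a section $\tilde v$ of $\cO(\delta)^N\otimes B$, which extends to $\PP^{N-1}$. Multiplying by a unit of $B$, we may assume that $\tilde v$ reduces to $v'$. By the claim, \eqref{eq:iso} holds with $\tilde v$ in place of $\tilde u$. Differentiating $\tilde J\tilde v=0$ along $\tilde v$ then gives $\tilde J(\partial_{\tilde v}\tilde v)=0$, and so $\partial_{\tilde v}\tilde v\wedge\tilde v=0$.

(c) Near a point of $C^0$ choose $N-\gamma$ independent rows of $\tilde J$. Then $\tilde v$ is a local section of their kernel, a bundle of rank $\gamma$. Modulo $\mathfrak m$ its zero scheme is smooth of codimension $\gamma$, and transversal to $z=0$. The assertion follows.
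\end{proof}

A priori $\tilde v$ may depend on $z$ and may have components in the $y$-directions. We consider two conditions, of \emph{rigidity} and of \emph{lifting}.

\begin{enumerate}
\item[(R)] In Proposition \ref{prop:def}, a further substitution $y\mapsto y+\eps Lz$, with $L$ a constant matrix, always brings $\tilde v$ to the form $(0,\tilde v(y))$.
\item[(L)] Let $(\tilde Y,\tilde v)$ be any deformation of $(Y,v)$, and let $\nu\in\{1,2\}$. Then every form of degree $e+\nu$ in $y,z$ killed by $\partial_v^\nu$ lifts to a form killed by $\partial_{\tilde v}^\nu$.
\end{enumerate}

\begin{thm}\label{thm:crit}
Let $v$ be admissible, with $H^i(\cI_Y(\delta))=0$ for $i>0$. If {\rm(R)} and {\rm(L)} hold, then $(\Hilb(\PP^{m-1}),[Y])$ occurs in $\GN_{d,2N-2}$ at $[f]$.
\end{thm}

\begin{proof}
Over the open subset of the Hilbert scheme where $\cI(\delta)$ has no higher cohomology, the pairs $(Y_1,[w])$ with $w\in H^0(\cI_{Y_1}(\delta))^a$ form a projective bundle. Let $\mathcal B$ be its open subset where:
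\begin{itemize}
\item the entries of $w$ are independent, and cut out the disjoint union of $Y_1$ and a finite scheme;
\item the operators $\partial_w^\nu$ on forms of degree $e+\nu$, for $\nu=1,2$, have locally free cokernel.
\end{itemize}
Then $(Y,[v])\in\mathcal B$. Indeed, over the local ring at this point, write the matrix of $\partial_w^\nu$ as the direct sum of an identity matrix and a matrix vanishing at the point. By (L) the latter vanishes over every Artinian quotient, so it is zero.

The forms of type $w$ thus make up a vector bundle $\mathcal V$ on $\mathcal B$. The stabilizer $\Pi\subset\GL_{r+1}$ of the flag $\Lambda\subset\{y=0\}$ acts on $\mathcal V$, and we obtain a morphism
\[
\Phi:\mathcal T=\GL_{r+1}\times^{\Pi}\PP(\mathcal V)\longrightarrow\GN_{d,r}.
\]
Let $o\in\mathcal T$ be the point given by $(Y,[v],[f])$. All the bundles involved are Zariski locally trivial, with fibres or base covered by affine spaces. So $(\Hilb(\PP^{m-1}),[Y])$ occurs in $\mathcal T$ at $o$. Proposition \ref{prop:def} and (R) are precisely the infinitesimal criterion for $\Phi$ to be smooth at $o$.

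Consider the scheme of pairs $(\Lambda',[g])$ such that $\dim\Lambda'=N-1$ and $g$ is linear along $\Lambda'$. It is proper over $\Sigma(d,r)$, and by Lemma \ref{lem:unique} its fibre over $[f]$ is one reduced point. So, for $[g]$ in the image of $\Phi$ and near $[f]$, the subspace $\Lambda'$ is determined by $g$. Writing $g$ as in \eqref{eq:shape}, the matrix $J$ has generic rank $N-1$, and $[w]$ is its kernel vector with coprime entries. The values of $w$ span the second member of the flag modulo $\Lambda'$, and its zero scheme gives back $Y_1$. Hence $\Phi$ is injective on closed points near $o$. Being also smooth, it is an open immersion there.
\end{proof}

\section{Threefolds with prescribed Hilbert scheme}\label{sec:three}

A \emph{configuration scheme} parameterizes distinct labelled points $p_1,\ldots,p_h$ of $\PP^2$, the first four being the standard frame, such that a given set of $3\times3$ determinants of their coordinates vanish and all the others are invertible.

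\begin{thm}[Mn\"ev \cite{Mn}; Lafforgue {\cite[Thm.~I.14]{La}}; compare \cite{LV}]\label{thm:mnev}
For every affine scheme $X_0$ of finite type over $\mathbb Z$, there are an integer $n$ and an open subscheme of $X_0\times\Aff^n$ which surjects onto $X_0$ and is isomorphic to a configuration scheme.
\end{thm}

\begin{proposition}\label{prop:three}
Let $(X,p)$ be as in Theorem \ref{thm:main}. There are a smooth projective threefold $Y$ and an ample line bundle $A$ on $Y$ with the following property. For $t\gg0$ and any embedding $Y\subset\PP^{m-1}$ with $\cO_Y(1)=A^t$, the pair $(X,p)$ occurs in $\Hilb(\PP^{m-1})$ at $[Y]$.
\end{proposition}

\begin{proof}
Some affine neighbourhood of $p$ is defined over a number field. It is therefore open and closed in $X_0\otimes\CC$, for some $X_0$ as in Theorem \ref{thm:mnev}. So $(X,p)$ occurs in a complex configuration scheme.

Given a configuration, let $V$ be the blow-up of $\PP^2$ at the $p_i$, with exceptional curves $E_i$ and line class $H$. Let $L_1,\ldots,L_k$ be the proper transforms of all the lines joining two of the points. Choose distinct points $\tau_1,\ldots,\tau_k\in\PP^1$, the first three being $0,1,\infty$. Let $\pi:Y\to V\times\PP^1$ be the blow-up of the disjoint curves $L_j\times\{\tau_j\}$, with exceptional divisors $G_j$. This gives a smooth projective family of rational threefolds over a scheme $\mathcal M$ in which $(X,p)$ occurs.

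\emph{The family is versal at each point.} For the blow-up of a smooth centre in a smooth variety, the derived direct image of the tangent sheaf is the sheaf of vector fields tangent to the centre. So lifting a deformation of the blow-up amounts to lifting the corresponding deformation of the pair (see \cite{Ho}). Moreover $H^i(T_{V\times\PP^1})=H^i(T_V)$ for $i>0$. Thus deformations of $Y$, and their liftings, come from deformations $\tilde p_i$ of the points and deformations of the curves $L_j\times\{\tau_j\}$ in $\tilde V\times\PP^1$. Such a deformed curve has constant projection to $\PP^1$. As $H^1(\cO_V)=0$, it is a divisor on $\tilde V$ of class $H-\sum\tilde E_i$, the sum being over the points on the line. So the corresponding $\tilde p_i$ remain collinear, and we get a point of $\mathcal M$.

\emph{The polarization.} In additive notation, for $n\gg n'\gg0$ put
\[
A_1=n'H-\sum_i iE_i,\qquad A_2=2A_1+[V\times\mathrm{pt}],\qquad A=n\pi^*A_2-\sum_j jG_j.
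\]
These are ample on $V$, on $V\times\PP^1$ and on $Y$. The irreducible curves of $A$-degree at most $k$ are the fibres of the $G_j$, and those of $G_j$ have degree $j$. So an isomorphism of polarized members of the family preserves each $G_j$. It descends to the products $V\times\PP^1$ and preserves $A_2$. The curves of $A_2$-degree one are the fibres over $V$, so it is a product of isomorphisms. In the same way the first factor preserves each $E_i$ and descends to $\PP^2$. By our normalizations it is the identity on $\PP^2$ and on $\PP^1$. Hence distinct points of $\mathcal M$ give non-isomorphic pairs $(Y,A)$, and these have no nontrivial automorphisms.

For $t\gg0$, the embeddings of members of the family by $m$ sections of $A^t$, up to a common scalar, form an open subset of a projective bundle over $\mathcal M$. Its map to $\Hilb(\PP^{m-1})$ is smooth, by versality and because $H^1(\cO_Y)=0$. It is injective on closed points, by the above and because $\operatorname{Pic}(Y)$ has no torsion. So it is an open immersion.
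\end{proof}

\section{The case of fixed degree}\label{sec:deg}

Fix $d\geq3$ and take $(Y,A)$ from Proposition \ref{prop:three}. Embed $Y\subset\PP^{m-1}$ by the complete linear system of $A^t$, with $t\gg0$. Then $Y$ is projectively normal, and its ideal is generated by quadrics whose syzygies are generated by linear ones \cite{EL}. Also $H^i(\cI_Y(2))=0$ for $i>0$.

Let $v$ be a basis of $W=H^0(\cI_Y(2))$, so that $\delta=2$ and $\Gamma=\emptyset$. As $t$ grows, $a=\binom{m+1}2-O(m)$. So the number of independent linear syzygies is at least $am-\binom{m+2}3>a$. Hence $v$ is admissible.

\begin{proposition}\label{prop:R1}
Condition {\rm(R)} holds.
\end{proposition}

\begin{proof}
Let $\cN$ be the normal bundle of $Y$. By Serre duality and vanishing, $H^1(T_Y(-i))=H^1(\cO_Y(-i))=0$ for $i\geq1$. By the Euler sequence, $H^0(\cN(-1))$ is spanned by the fields $\partial/\partial y_j$, and $H^0(\cN(-i))=0$ for $i\geq2$.

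Along $C^0$, the zero scheme of $\tilde v$ and the cone over $\tilde Y$ are flat liftings of the same scheme over $B'$. They differ by $\eps$ times a section of the normal bundle of $C^0$. By Lemma \ref{lem:gen}(c) this section extends to $C\setminus\{y=0\}$, so it lies in
\[
\bigoplus_{i\geq0}H^0(\cN(-i))\otimes\CC[z]_i.
\]
Its component with $i=0$ vanishes, by the definition of $\tilde Y$. So a substitution $y\mapsto y+\eps Lz$ makes the two liftings equal. Now all the entries of $\tilde v$ are quadrics vanishing on the cone over $\tilde Y$. Since no linear form vanishes on $\tilde Y$, they do not involve $z$. Thus $\tilde v=(\eps b(y),w(y))$ with $b\in W^m$. The equation $\partial_{\tilde v}\tilde v\wedge\tilde v=0$ becomes $\partial_bv\wedge v=0$.

We claim that the differential of $v:\CC^m\to\CC^a$ is injective at a general point $y$. Suppose that it kills $y'\neq0$. Then $y'$ is not proportional to $y$. Differentiating $s\cdot v=0$, we get $s(y')\cdot v(y)=0$ for every linear syzygy $s$. If $v(y')\neq0$, the vectors $s(y')$ span its annihilator. So in any case $v(y')$ is a multiple of $v(y)$. Then the $v_k$ restrict to multiples of a single quadric on the line $\langle y,y'\rangle$, which is therefore secant or tangent to $Y$. Such lines sweep out dimension at most $7<m-1$, which proves the claim.

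By the claim and Euler's formula, $b=\mu\,y$ for a linear form $\mu$. As $b$ vanishes on $Y$, so does $\mu$. Hence $b=0$.
\end{proof}

\begin{proposition}\label{prop:L1}
Condition {\rm(L)} holds for $t\gg0$.
\end{proposition}

\begin{proof}
It suffices to treat each of the finitely many bidegrees $(i,j)$ in $(y,z)$ with $i+j=e+\nu$ and $j\geq\nu$. Identify $z_k$ with $v_k\in W\subset\Sym^2S_1$, and put $n=i+2j$. The forms of bidegree $(i,j)$ are then the elements of
\[
\Sym^iS_1\otimes\Sym^jW\subset S_1^{\otimes n}=H^0\big(Y^n,\cO_Y(1)^{\boxtimes n}\big).
\]
Here the $n$ factors are divided into $i$ single ones and $j$ pairs. This subspace is defined by invariance under the permutations preserving the division, and by vanishing on the diagonal $D\subset Y^n$ of the first pair. Up to a nonzero constant, $\partial^\nu$ is the symmetrization over the single factors and $\nu$ of the pairs. Thus the kernel of $\partial^\nu$ consists of the sections which vanish on $D$ and are killed by certain elements $\theta_1,\ldots,\theta_l$ of the group algebra of $\mathfrak S_n$. These elements do not depend on $t$.

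Let $\varpi:Y^n\to Y^{(n)}$ be the quotient by $\mathfrak S_n$. The bundle $A^{\boxtimes n}$ descends to an ample line bundle $\mathcal A$ on $Y^{(n)}$. Our kernel is $H^0(\cK\otimes\mathcal A^t)$, where
\[
\cK=\ker\big(\varpi_*\cO\longrightarrow(\varpi_*\cO)^{l}\oplus\varpi_*\cO_D\big)
\]
is independent of $t$. For $t\gg0$ we have $H^1(\cK\otimes\mathcal A^t)=0$.

The same description applies to a deformation $(\tilde Y,\tilde v)$ over $B$, and gives a sheaf $\tilde\cK$ on $\tilde Y^{(n)}$. The symmetric powers of the affine open subsets of $Y$ cover $Y^{(n)}$, and deformations of smooth affine varieties are trivial. So $\tilde\cK$ is locally isomorphic to $\cK\otimes B$. In particular it is flat over $B$ and reduces to $\cK$. The vanishing of $H^1$ now shows that all sections lift.
\end{proof}

Theorem \ref{thm:main}(i) follows from Theorem \ref{thm:crit}, Proposition \ref{prop:three} and Lemma \ref{lem:unique}.

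\section{The case of fixed dimension}\label{sec:dim}

Write $r=4\gamma+12$ with $\gamma\geq5$, and set
\[
m=\gamma+4,\qquad a=m-1=\gamma+3,
\]
so that $r=2N-2$. Take $Y$ from Proposition \ref{prop:three}, and fix an embedding $Y\subset\PP^{m-1}$ by $m$ general sections of a high power of $A$. Let $\cN$ be the normal bundle, and fix $\eta$ such that $\cI_Y$ is $\eta$-regular. Let $d\gg0$, put
\[
\delta=\Big\lfloor\frac{d}{\gamma+1/2}\Big\rfloor,
\]
and let $v_1,\ldots,v_a$ be general elements of $H^0(\cI_Y(\delta))$. They generate $\cN^\vee(\delta)$, since this fails only in codimension $a-\gamma+1=4>\dim Y$. Off $Y$ they cut out a reduced finite set $\Gamma$. So (A1) and (A3) hold, and $\cI_Y(\delta)$ has no higher cohomology. Rigidity will come from $\Gamma$. The ratio $d/\delta$ is chosen so that the kernels in (L) can be described explicitly.

\begin{lemma}\label{lem:points}
One has:
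\begin{enumerate}
\item[(a)] a form of degree at most $\delta$ vanishing on $\Gamma$ is a linear combination of the $v_k$;
\item[(b)] no nonzero form of degree at most $d$ has multiplicity at least $\gamma+1$ at all points of $\Gamma$;
\item[(c)] there is no nonzero syzygy of degree less than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Simple isolated zeros move with $v$, and the rank of interpolation conditions is lower semicontinuous. So it suffices to prove (a) and (b) for one special $v$ and a set of its simple zeros.

Take $v_k=\theta_k\psi_k$, with $\theta_k\in H^0(\cI_Y(\eta))$ general, hence reduced and pairwise coprime, and $\psi_k$ general of degree $\delta-\eta>\eta$. The reduced complete intersections
\[
\Gamma_0=\{\psi_1=\cdots=\psi_a=0\},\qquad \Gamma_j=\{\theta_j=0,\ \psi_k=0\text{ for }k\neq j\}
\]
consist of simple zeros of $v$, and $\psi_j$ has no zero on $\Gamma_j$. A form of degree at most $\delta$ vanishing on $\Gamma_0$ is $\sum\chi_k\psi_k$ with $\deg\chi_k\leq\eta$. If it vanishes on $\Gamma_j$, so does $\chi_j$, and then $\chi_j\in\CC\theta_j$. This proves (a). Powers of a complete intersection ideal are unmixed. So a form as in (b) lies in $(\psi_1,\ldots,\psi_a)^{\gamma+1}$, and $(\gamma+1)(\delta-\eta)>d$. This proves (b).

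Differentiating $s\cdot v=0$ at a simple zero of $v$ shows that $s$ vanishes there. So (c) follows from (a).
\end{proof}

Let $W=\langle z_1,\ldots,z_a\rangle$. Let $\iota_k$ be the contraction on $\Lambda^\bullet W$ dual to $z_k$, and let $\kappa=\sum z_k\iota_k$ be the Koszul differential on $\Lambda^\bullet W\otimes\CC[z]$. We identify a syzygy $s$ with the form $s\cdot z$. For an integer $\rho$ with $\delta/3\leq\rho\leq2\delta/3$, put $\Omega=H^0(Y,(\det\cN)(\rho))$.

\begin{lemma}\label{lem:syz}
For each such $\rho$ there is a linear map $\Delta:\Omega\otimes\Lambda^\gamma W\to S_{\rho+\gamma\delta}$ with the following properties.
\begin{enumerate}
\item[(a)] $\Delta$ is injective, even after restriction to $Y$.
\item[(b)] The elements of $\Delta\kappa(\Omega\otimes\Lambda^{\gamma+1}W)\subset S_{\rho+\gamma\delta}\otimes W$ are syzygies, which we call \emph{Cramer syzygies}. They lift to every deformation of $(Y,v)$.
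\item[(c)] A syzygy of degree $\rho+l\delta$ whose entries vanish on $Y$ is a combination of Koszul syzygies.
\item[(d)] Modulo Koszul syzygies, every syzygy of degree $\rho+l\delta$ is zero if $l<\gamma$, and is a Cramer syzygy if $l=\gamma$.
\item[(e)] The syzygies of degree $\rho+\gamma\delta$ generate the sheaf of syzygies.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\equiv\rho$ modulo $\delta$, then $|n|\geq\delta/3\gg0$. So for $k\leq3$ the bundle $(\Sym^k\cN\otimes\det\cN)(n)$ has no $H^1$ or $H^2$, and it has no sections if $n<0$. We use this repeatedly.

Let $\cE$ be the kernel of the surjection $W\otimes\cO_Y\to\cN^\vee(\delta)$. It has rank $3$. The Eagon--Northcott and Buchsbaum--Rim complexes \cite[A2.6]{Ei} of this surjection are exact:
\begin{gather*}
0\to\mathcal P_3\to\mathcal P_2\to\mathcal P_1\to\mathcal P_0\to\cO_Y(\rho+\gamma\delta)\to0,\\
0\to\mathcal Q_2\to\mathcal Q_1\to\mathcal Q_0\to\cE(\rho+\gamma\delta)\to0.
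\end{gather*}
Here $\mathcal P_k$ and $\mathcal Q_k$ are the tensor products of $(\Sym^k\cN\otimes\det\cN)(\rho-k\delta)$ with $\Lambda^{\gamma+k}W$ and $\Lambda^{\gamma+k+1}W$ respectively. The first complex gives an injection
\[
\Delta_Y:\Omega\otimes\Lambda^\gamma W\to H^0(\cO_Y(\rho+\gamma\delta)).
\]
The second one gives
\begin{equation}\label{eq:E}
H^0(\cE(\rho+l\delta))=
\begin{cases}0&\text{if }l<\gamma,\\ \Delta_Y\kappa(\Omega\otimes\Lambda^{\gamma+1}W)&\text{if }l=\gamma,\end{cases}
\end{equation}
and shows that $\cE(\rho+\gamma\delta)$ is globally generated.

We now lift $\Delta_Y$. Let $h_1,\ldots,h_\mu$ be a basis of $H^0(\cI_Y(\eta))$, and let $\iota_h$ be the differential of its Koszul complex $\Lambda^\bullet(\cO(-\eta)^\mu)$. By regularity, $v_k=\iota_h(g_k)$ for some $g_k\in S_{\delta-\eta}^\mu$. The sheaf $\mathcal Z$ of $(\mu-\gamma)$-cycles surjects onto the top homology sheaf, which is $(\det\cN)(-\mu\eta)$. These sheaves do not depend on $d$. So $H^1(\mathcal Z(\mu\eta+\rho))=0$, and the map $H^0(\mathcal Z(\mu\eta+\rho))\to\Omega$ has a linear section $\omega\mapsto\zeta_\omega$. For a set $I$ of $\gamma$ indices define
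\[
\Delta(\omega\otimes z_I)=g_I\wedge\zeta_\omega\in S_{\rho+\gamma\delta},
\]
where $z_I$ and $g_I$ are the wedge products over $I$. On $Y$ this is $\Delta_Y$, up to a common sign. This proves (a).

If $I$ has $\gamma+1$ elements, then $g_I\wedge\zeta_\omega$ lies in $\Lambda^{\mu+1}=0$. Applying $\iota_h$ gives
\[
\sum_{k\in I}\pm v_k\,\Delta(\omega\otimes z_{I\setminus k})=0,
\]
so the elements in (b) are syzygies. Given a deformation $(\tilde Y,\tilde v)$, the $h_i$ lift to equations $\tilde h_i$ of $\tilde Y$. By Nakayama's lemma the $g_k$ lift so that $\tilde v_k=\iota_{\tilde h}(\tilde g_k)$. The Koszul homology sheaves of $\tilde h$ are locally free on $\tilde Y$. So its sheaf of $(\mu-\gamma)$-cycles is flat and reduces to $\mathcal Z$, and $\zeta_\omega$ lifts by the vanishing of $H^1$. The same formula then lifts the Cramer syzygies. This proves (b).

Let $\cK_\bullet$ be the Koszul complex of $v$ on $\PP^{m-1}=\PP^a$, twisted by $\cO(n)$ with $n=\rho+(l+1)\delta$. It has length $a$, and its terms have cohomology only in degrees $0$ and $a$. So its hypercohomology $\mathbb H^{-1}$ is the space of syzygies of degree $\rho+l\delta$ modulo Koszul ones. Its homology sheaves in positive degree are $\mathcal H_k=(\Lambda^k\cE)(n-k\delta)$, for $k=1,2,3$. We have $\Lambda^3\cE=(\det\cN)(-\gamma\delta)$ and $\Lambda^2\cE=\cE^\vee\otimes\Lambda^3\cE$, and there is an exact sequence
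\[
0\to\cN(-\delta)\to W^\vee\otimes\cO_Y\to\cE^\vee\to0.
\]
Hence $H^1(\mathcal H_2)=H^2(\mathcal H_3)=0$. So the map $\mathbb H^{-1}\to H^0(\mathcal H_1)$, which is restriction to $Y$, is injective. This is (c), and (d) follows from (c) and \eqref{eq:E}. Finally (e) holds because the Cramer syzygies generate $\cE(\rho+\gamma\delta)$, which is the twisted sheaf of syzygies modulo Koszul ones.
\end{proof}

Since $e-\gamma\delta=\delta/2+O(1)$, part (e) applies in degree $e$. The Koszul syzygies alone span a space of dimension greater than $a$. So (A2) holds and $v$ is admissible.

\begin{proposition}\label{prop:R2}
Condition {\rm(R)} holds.
\end{proposition}

\begin{proof}
Write $\tilde v=(0,w(y))+\eps(b,h)$, where $b$ and $h$ have complex coefficients and $h$ vanishes for $z=0$. The equation $\partial_{\tilde v}\tilde v\wedge\tilde v=0$ says that
\begin{equation}\label{eq:lines}
\partial b=0,\qquad \partial_bv+\partial h=\lambda v
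\end{equation}
for a form $\lambda$ of degree $\delta-1$. By Lemma \ref{lem:points}(c), the first equation implies that $b$ does not involve $z$.

Each $o\in\Gamma$ is a simple zero of $v$, so it lifts to a $B$-point $\tilde o$ at which $w$ vanishes. Set $z=0$ in $\partial_{\tilde v}\tilde q_i=0$ and evaluate at $\tilde o$. We get $\dd\phi_i(b)=0$ at $o$ for all $i$. The $\phi_i$ are general and $N-1\geq m$, so $b(o)=0$. By Lemma \ref{lem:points}(a), $b=Lv$ for a constant matrix $L$. Taking $y-\eps Lz$ as new coordinates, we may assume $b=0$.

Now \eqref{eq:lines} and Lemma \ref{lem:points}(c) show that the matrix $(\partial h_k/\partial z_l)$ is $\lambda$ times the identity. As $a\geq2$, it follows that $\lambda=\lambda(y)$ and $h=\lambda z$. The part of $\partial_{\tilde v}\tilde q_1=0$ which is linear in $z$ reads
\[
Qw+\eps\lambda s_1=0,
\]
where $Q$ is the \emph{symmetric} matrix of second $z$-derivatives of $\tilde q_1$ at $z=0$. In an affine chart, $w_1,\ldots,w_a$ are local coordinates at $\tilde o$. Differentiating with respect to them, and using $s_1(o)=0$, we obtain
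\[
Q(\tilde o)+\eps\lambda(o)\,\frac{\partial s_1}{\partial v}(o)=0.
\]
The matrix $(\partial s_1/\partial v)(o)$ is \emph{skew}, because $s_1\cdot v=0$. It is nonzero, because $s_1$ is general. So $\lambda(o)=0$ for all $o\in\Gamma$, and $\lambda=0$ by Lemma \ref{lem:points}(a).
\end{proof}

\begin{proposition}\label{prop:L2}
Condition {\rm(L)} holds.
\end{proposition}

\begin{proof}
Let $g$ have bidegree $(i,j)$ in $(y,z)$, with $i+j=e+\nu$ and $\partial^\nu g=0$. We may assume $j\geq\nu$. Put $T=\CC[t_1,\ldots,t_a]$ and $D=\sum t_k\,\partial/\partial z_k$. By the representation theory of $\mathfrak{sl}_2$, the operator $D^\nu$ is injective on $T_k\otimes\CC[z]_j$ if $k\leq j-\nu$. The $v_k$ are local coordinates at each point of $\Gamma$. So the coefficients of $g$ have multiplicity at least $j-\nu+1\geq j-1$ there. If $j\geq\gamma+2$, then $g=0$ by Lemma \ref{lem:points}(b). We may therefore assume $j\leq\gamma+1$. Then $i=\rho+\gamma\delta$ with $\rho$ as in Lemma \ref{lem:syz}.

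Let $t_k$ act as $v_k$ on $M=\bigoplus_{l\geq 0} M_l$, where $M_l=S_{\rho+l\delta}$. Choose a graded complement $G$ of $(t)M$ in $M$. By Lemma \ref{lem:syz}(a) we may assume that $G_\gamma$ contains the image of $\Delta$, which we identify with $\Omega\otimes\Lambda^\gamma W$. Let $K$ be the kernel of the surjection $F=T\otimes G\to M$. Then $(K/(t)K)_{l+1}$ is the space of syzygies of degree $\rho+l\delta$ modulo Koszul ones.

By Lemma \ref{lem:syz}(d), $K_l=0$ for $l\leq\gamma$, and $K_{\gamma+1}\subset T_1\otimes G_\gamma$ consists of the Cramer syzygies, written in the variables $t$. An element of $K\cap(t)^2F$ gives a syzygy vanishing on $Y$, so it lies in $(t)K$ by Lemma \ref{lem:syz}(c). Thus, for $\nu=1,2$,
\begin{equation}\label{eq:K}
K_{\gamma+\nu}\cap(t)^\nu F=T_{\nu-1}K_{\gamma+1}\subset T_\nu\otimes G_\gamma.
\end{equation}

View $g$ as an element of $F_\gamma\otimes\CC[z]_j$. The coefficients of $D^\nu g$ lie in the space \eqref{eq:K}. Write $g=g_0+g_1$, where $g_0$ has coefficients in $G_\gamma$ and $g_1$ has coefficients in $\bigoplus_{l<\gamma}T\otimes G_l$. The operator $D$ does not act on $G$, so $D^\nu g_1=0$. Hence $g_1$ lifts: substitute $\tilde v$ for $t$.

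For $g_0$, \eqref{eq:K} says that all its $z$-derivatives of order $j-\nu$ are combinations of Cramer syzygies with coefficients in $\CC[z]_{\nu-1}$. If $j=\nu$, then $g_0$ itself is such a combination, and it lifts by Lemma \ref{lem:syz}(b). If $j>\nu$, let $\chi$ be a $z$-derivative of $g_0$ of order $j-\nu-1$. Then $\chi\in\Omega\otimes\Lambda^\gamma W\otimes\CC[z]$ and $\kappa(\partial\chi/\partial z_k)=0$ for all $k$. By Euler's formula $\kappa\chi=0$. Therefore
\[
\iota_k\chi=\frac{\partial}{\partial z_k}(\kappa\chi)-\kappa\Big(\frac{\partial\chi}{\partial z_k}\Big)=0
\]
for all $k$, and $\chi=0$. So $g_0=0$ in this case, and the proof is complete.
\end{proof}

Theorem \ref{thm:main}(ii) now follows from Theorem \ref{thm:crit}, Proposition \ref{prop:three} and Lemma \ref{lem:unique}.

\begin{remark}
The number $32$ comes from the use of threefolds and from the bound $\gamma\geq5$ in Lemma \ref{lem:quad}. The divisibility of $r$ by $4$ comes from the choice $a=m-1$. We expect that neither restriction is sharp. We do not know the least $r$ for which some $\GN_{d,r}$ has a component which is not unirational. By Theorems \ref{thm:GN} and \ref{thm:main}, it lies between $5$ and $32$.
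\end{remark}

\end{document}
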